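\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\HAM}{\mathcal{HAM}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\title{The range of the hitting time theorems for Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Maker-Breaker games on the random graph process in which Maker wants a $k$-vertex-connected graph, $k$ edge-disjoint perfect matchings, or $k$ edge-disjoint Hamilton cycles. For fixed $k$, Ben-Shimon, Ferber, Hefetz and Krivelevich showed that with high probability Maker starts to win exactly when the minimum degree reaches $K$, where $K=2k$ in the first two games and $K=4k$ in the third. We determine for which $k=k(n)$ this remains true: it holds whenever $K\le n-Cn/\ln n$, and it fails whenever $K\ge n-cn/\ln n$. The main tool is a new bound for the degree game. On any graph with $m$ edges, Maker can claim $d(v)/2-O(m^{1/4})$ edges at every vertex $v$. On $K_n$ this gives minimum degree $n/2-O(\sqrt n)$, which matches a bound of Beck and removes a factor of $\sqrt{\ln n}$ from the previously known error term.
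\end{abstract}

\section{Introduction}
A Maker-Breaker game is played on a finite set, called the \emph{board}. The two players alternately claim one free element until none is left. Maker wins if his elements include a member of a prescribed family, and otherwise Breaker wins. In this paper Breaker always moves first. For background, see Beck's monograph \cite{Bec08}.

\subsection{Maker-Breaker games on graphs}
Our boards are edge sets of graphs on $n$ vertices. For a monotone increasing graph property $\mP$, let $\mM_\mP$ be the family of graphs on which Maker can build a spanning subgraph with property $\mP$. We write $\delta_k$ for having minimum degree at least $k$, and $\VC_k$ for being $k$-vertex-connected. We write $\PM^k$ and $\HAM^k$ for containing $k$ edge-disjoint perfect matchings and $k$ edge-disjoint Hamilton cycles. Breaker can take at least half of the edges at any one vertex, so
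\begin{equation}\label{e:trivial}
\mM_{\VC_k}\subseteq\delta_{2k},\qquad \mM_{\PM^k}\subseteq\delta_{2k},\qquad \mM_{\HAM^k}\subseteq\delta_{4k}.
\end{equation}

\subsection{Random graphs}
Give the pairs of an $n$-element set $V$ independent labels, uniform in $[0,1]$, and let $G^t$ consist of the pairs with label at most $t$. Then $G^t$ is the binomial random graph $\mathcal G(n,t)$. Adding the pairs in order of their labels produces the \emph{random graph process} $\tG$. The \emph{hitting time} $\tau(\tG;\mP)$ is the number of edges in the first graph of the process that has property $\mP$, and is $\infty$ if there is no such graph. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Motivation and previous results}
Games on random boards were introduced by Stojakovi\'c and Szab\'o \cite{SS}. Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK} proved that for \emph{fixed} $k$ the degree condition in \eqref{e:trivial} is w.h.p.\ the only obstacle along the process. They gave full proofs for $k$-vertex connectivity, one perfect matching and one Hamilton cycle, and outlined the extension to $\PM^k$ and $\HAM^k$. Later work treated biased games \cite{FGKN}, again with $k$ fixed. We are not aware of a hitting time result for any of the three games with $k$ growing.

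Without an opponent, no restriction on $k$ is needed. Bollob\'as and Thomason \cite{BT} proved that w.h.p.\ $\tau(\tG;\VC_k)=\tau(\tG;\delta_k)$ for every $k=k(n)$. It is also known that $\mathcal G(n,p)$ w.h.p.\ contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles for all $p$, where $\delta$ is its minimum degree; see \cite{KKO,KS,KO}. It is natural to ask whether the game versions hold for all $k$ as well.

For large $k$, even reaching the required minimum degree is a problem. This is the \emph{degree game}. Beck \cite{Bec94} showed that Maker's minimum degree on $K_n$ can be held to $n/2-\Omega(\sqrt n)$. The potential method guarantees him $n/2-O(\sqrt{n\ln n})$, as shown by Sz\'ekely \cite{Sze}; see also Alon, Krivelevich, Spencer and Szab\'o \cite{AKSS}. To our knowledge these are still the best bounds for $K_n$; see the account in \cite{CCY}. The logarithm matters here. A typical degree in $\mathcal G(n,p)$ exceeds the minimum by only about $\sqrt{2np(1-p)\ln n}$, and this is not enough to absorb the error of the potential method.

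\subsection{Our results}
The following three theorems hold with one absolute constant $C$.

\begin{main}\label{t:conn}
If $k=k(n)\ge1$ and $2k\le n-Cn/\ln n$, then w.h.p.
$$\tau(\tG;\mM_{\VC_k})=\tau(\tG;\delta_{2k}).$$
\end{main}

\begin{main}\label{t:pm}
If $n$ is even, $k=k(n)\ge1$ and $2k\le n-Cn/\ln n$, then w.h.p.
$$\tau(\tG;\mM_{\PM^k})=\tau(\tG;\delta_{2k}).$$
\end{main}

\begin{main}\label{t:ham}
If $k=k(n)\ge1$ and $4k\le n-Cn/\ln n$, then w.h.p.
$$\tau(\tG;\mM_{\HAM^k})=\tau(\tG;\delta_{4k}).$$
\end{main}

These ranges are best possible, apart from the value of $C$. In particular, the game analog of the Bollob\'as--Thomason theorem is false for the largest values of $k$.

\begin{main}\label{t:sharp}
There is a constant $c>0$ such that if $n-cn/\ln n\le K\le n-1$, then w.h.p.\ at time $\tau(\tG;\delta_K)$ Breaker can keep Maker's minimum degree below $K/2$. Hence the equalities of Theorems \ref{t:conn} and \ref{t:pm} fail w.h.p.\ if $2k$ lies in this range, and that of Theorem \ref{t:ham} fails w.h.p.\ if $4k$ does.
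\end{main}

To reach the optimal range we determine the order of the error term in the degree game on $K_n$.

\begin{main}\label{t:degree}
On every graph $G$, Maker can claim at least $d_G(v)/2-O(e(G)^{1/4})$ edges at every vertex $v$ simultaneously. Consequently, the largest minimum degree that he can guarantee on $K_n$ is $n/2-\Theta(\sqrt n)$.
\end{main}

Several ideas are taken from earlier work. The separate treatment of vertices of small degree, and the union bound that supplies boosters for all sparse subgraphs at once, come from \cite{BFHK}. Packing Hamilton cycles by correcting nearly spanning structures with a sparse reserve is the scheme of \cite{KKO,KS}. Linear arboricity was used for Hamilton covers in \cite{DGMS}, and we use P\'osa's rotations \cite{Pos} in their form for linear forests \cite{CDGHMM}.

\subsection{Organization}
Section \ref{s:prelim} collects the tools we use. Section \ref{s:degree} treats the degree game, and Section \ref{s:random} describes the process at the hitting time. Maker's strategy and the proof of Theorem \ref{t:conn} are in Section \ref{s:conn}. Theorems \ref{t:pm} and \ref{t:ham} are proved in Section \ref{s:ham}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}. Section \ref{s:remarks} lists what remains open.

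\section{Preliminaries}\label{s:prelim}
If $X$ is binomial with mean $\mu$ and $t>0$, the Chernoff bounds (see \cite{JLR}) give
$$\Pr[X\le\mu-t]\le e^{-t^2/2\mu},\qquad \Pr[X\ge\mu+t]\le e^{-t^2/(2\mu+2t/3)},\qquad \Pr[X\ge t]\le(e\mu/t)^t.$$
We need three further results. The first is the Local Lemma together with a bound on the conditional distribution.

\begin{thm}[see Haeupler, Saha and Srinivasan \cite{HSS}]\label{t:LLL}
Consider finitely many bad events, each determined by some of a finite set of independent random variables, and each sharing variables with at most $\Delta$ others. Let $0<x<1$, and suppose that each has probability at most $x(1-x)^\Delta$. Then with positive probability none occurs. Conditioning on this multiplies the probability of any event that shares variables with at most $t$ bad events by at most $(1-x)^{-t}$.
\end{thm}

\begin{thm}[Lov\'asz \cite{Lov}]\label{t:factor}
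Let $0\le g<f$ be integers. A graph $G$ has a spanning subgraph with all degrees in $[g,f]$ if and only if all disjoint vertex sets $X,Y$ satisfy
$$f|Y|-g|X|+\sum_{v\in X}d_G(v)-e_G(X,Y)\ge0.$$
\end{thm}

\begin{thm}\label{t:la}
The edges of an $n$-vertex graph with maximum degree at most $\Delta$ can be partitioned into $\Delta/2+o(\Delta)$ linear forests, as $\Delta\to\infty$ (Alon \cite{Alo}). They can also be partitioned into $\Delta/2+O(\ln n)$ linear forests (Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM}).
\end{thm}

\subsection{Notation}
Graphs are simple. We write $e_G(X,Y)$ for the number of edges with one end in $X$ and the other in $Y$, where the sets may overlap. The set of vertices with a neighbor in $X$ is $N_G(X)$. In a digraph, $N^+(X)$ is the set of heads of arcs with tail in $X$. A \emph{linear forest} is a union of vertex-disjoint paths. We always regard it as spanning, so an isolated vertex counts as a path. Its \emph{endpoints} are its vertices of degree at most $1$. In asymptotic statements $n$ is assumed to be large.

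\subsection{Basic positional games results}
By pairing, Maker can get $\lfloor|A|/2\rfloor$ elements of each set $A$ in a disjoint family. If he can achieve monotone goals on several disjoint boards as the second player, then he can achieve all of them on the union, by answering on the board where Breaker has just played.

We will also need to divide Breaker's moves while the game is in progress. In each round of a \emph{reply game}, Breaker may first \emph{discard} any free elements, which then belong to nobody. He then claims a free element, and Maker claims a free element or passes. The \emph{deficit} of a set is the number of Breaker's elements in it minus the number of Maker's. The deficit of a vertex is that of its star.

Suppose that Maker assigns each of Breaker's moves to one of several \emph{accounts}, and answers it with a strategy belonging to that account. Each account then sees a reply game, in which the elements claimed in other accounts count as discarded. The deficits of the accounts add up. In an ordinary game Maker replaces a pass by an arbitrary move, which every account treats as discarded. This can only lower the true deficits.

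The next lemma is the potential method of Erd\H os and Selfridge \cite{ES}, in the form used for discrepancy \cite{Sze,AKSS}.

\begin{lem}\label{l:potential}
Consider finitely many subsets $A$ of the board, with repetitions allowed, and numbers $c_A>0$ and $0\le\xi_A<1$. The weight of $A$ starts at $c_A$. It is multiplied by $1+\xi_A$ when Breaker claims an element of $A$, and by $1-\xi_A$ when Maker does. A set may be switched off at any time, and its weight then stays fixed. In a reply game Maker can keep the total weight at most $2\sum_Ac_A$.
\end{lem}
\begin{proof}
Define the value of an element as the sum of $\xi_A$ times the weight of $A$, over the sets $A$ that contain it and are still on. A claim changes the total weight by the value of the claimed element. Maker always claims a free element of largest value. No value increases before Breaker's next claim, so Breaker regains at most what Maker has just removed. Breaker's first claim at most doubles the total.
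\end{proof}

\section{The degree game}\label{s:degree}
\subsection{Arbitrary graphs}
The first statement of Theorem \ref{t:degree} is the case $N=e(G)$ of the following result. The second statement then follows from Beck's bound, which we reprove in Lemma \ref{l:beck}.

\begin{thm}\label{t:reply}
Consider a reply game on the edges of a graph, in which Maker knows that Breaker will claim at most $N$ edges. Maker can keep the deficit of every vertex at most $O(N^{1/4})$.
\end{thm}

Say that Maker \emph{declines} a round if he passes and Breaker's edge is not counted in the deficits. The other rounds are \emph{accepted}.

\begin{lem}\label{l:half}
Let $N\ge1$. In the game of Theorem \ref{t:reply}, Maker can keep all deficits at most $O(N^{1/4})$ while declining at most $N/2$ rounds.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:reply}]
Use accounts $0,1,2,\dots$. Account $i$ follows Lemma \ref{l:half} with $N/2^i$ in place of $N$, and hands the edges it declines to account $i+1$. No edge reaches an account with $N/2^i<1$. The total deficit is $\sum_iO((N/2^i)^{1/4})=O(N^{1/4})$.
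\end{proof}

In the proof of the lemma, a quadratic potential takes care of vertices that are attacked rarely. For the few vertices that are attacked often, Maker plays a box game in the sense of \cite{CE}, in which he helps a vertex that is almost the worst. The error in ``almost'' would normally be multiplied by a logarithm. We avoid this loss by making the error shrink geometrically as a vertex gets worse.

\begin{proof}[Proof of Lemma \ref{l:half}]
Put $m_j=2\sqrt N/8^j$, and let $J$ be the least integer with $m_J<1$. For $0\le j<J$ put
$$T_j=\lceil16N^{1/4}/2^j\rceil,\qquad\theta_0=4T_0,\qquad\theta_{j+1}=\theta_j+40T_j.$$
Then $\theta_J=O(N^{1/4})$.

\smallskip\noindent\emph{Copies and counters.}
A vertex is \emph{big} if it lies in at least $\sqrt N$ of Breaker's earlier edges, declined or not. At most $m_0$ vertices ever become big. Every vertex has a \emph{light} copy and a \emph{heavy} copy. If Breaker's edge has exactly one big end, it is \emph{addressed} to the heavy copy of that end and the light copy of the other end. Otherwise it is addressed to the two light copies. A light copy is therefore addressed at most $\lceil\sqrt N\rceil+m_0\le4\sqrt N$ times.

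The heavy copy of $v$ has one counter $c^*(v)$. The light copy has counters $c_j(v)$ for $0\le j<J$. All counters start at $0$, and we will maintain $0\le c_j(v)<T_j$. The \emph{weight} of the heavy copy is $c^*(v)$, and that of the light copy is
$$w(v)=\sum_{j<J}2^{-j}c_j(v)<2T_0.$$
During the game some edges will be \emph{dropped} and some light copies \emph{retired}, in both cases permanently. A free edge that has not been dropped is \emph{available}. Let
$$H(u)=\max\{c^*(u)+w(v):uv\text{ is available}\},$$
with $H(u)=-\infty$ if there is no such edge. Call $u$ \emph{$j$-hot} if $H(u)\ge\theta_j$.

\smallskip\noindent\emph{The strategy.}
Maker declines the round if Breaker's edge had been dropped or is addressed to a retired copy. Otherwise he performs two steps.
\begin{itemize}
\item \emph{Charge.} The two addressed copies are charged: all their counters increase by $1$. If $c_j(v)$ reaches $T_j$, it \emph{overflows}. It is then reset to $0$, and all edges from $v$ to vertices that were $j$-hot just before this step are dropped. If $j=0$, the light copy of $v$ is also retired.
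\item \emph{Reply.} An \emph{option} is an available edge together with a copy of each of its ends, at most one of them heavy. Its weight is the sum of the weights of these copies. Maker claims an option of largest weight, and its two copies are credited: all their positive counters decrease by $1$. If there is no option, he passes.
\end{itemize}
The removal of edges from the board by Breaker counts as a separate step.

\begin{clm}\label{c:hot}
For $0\le j\le J$, at most $m_j$ vertices are $j$-hot at any time.
\end{clm}
\begin{proof}
A $0$-hot vertex $u$ has $c^*(u)>0$, so it is big. This proves the case $j=0$. Assume the claim for some $j<J$.

Let $u$ be $j$-hot at time $t$, and let $t_0$ be the start of the current period in which it has been $j$-hot without interruption. Define
$$\widehat H(u)=\max\Big\{c^*(u)+\min_{t_0\le t'\le t}w_{t'}(v):uv\text{ is available}\Big\},$$
where $w_{t'}$ is the weight at time $t'$. If $uv$ is still available, then $c_j(v)$ has not overflowed since $t_0$. So in each subinterval of $[t_0,t]$, the charges of the light copy of $v$ exceed its credits by less than $T_j$. It follows that no counter $c_i(v)$ gains $T_j$ or more between a time $t'\ge t_0$ and $t$; to see this, consider the last time in $[t',t]$ at which it was zero, if there is one. Hence
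\begin{equation}\label{e:hat}
H(u)-2T_j\le\widehat H(u)\le H(u).
\end{equation}

Put $x=\theta_j+3$ and $\mu=\sum_u\max\{\widehat H(u)-x,0\}$, where the sum is over the $j$-hot vertices. One step increases $H$ by at most $3$, so a vertex contributes nothing to $\mu$ at the moment it becomes $j$-hot. While $u$ stays $j$-hot, $\widehat H(u)$ can increase only when the heavy copy of $u$ is charged, and then by at most $1$. Thus a charge step increases $\mu$ by at most $1$, and no other step increases it.

Now consider a reply. If every $j$-hot vertex has $\widehat H<x+2T_j+1$, then $\mu\le(2T_j+1)m_j$. Otherwise Maker's option has weight at least $x+2T_j+1>4T_0$. It must then use the heavy copy of a vertex $u$ with $c^*(u)\ge1$ and $H(u)\ge x+2T_j+1$. By \eqref{e:hat} we have $\widehat H(u)\ge x+1$, so the reply lowers $\mu$ by at least $1$.

By induction on time, $\mu\le(2T_j+1)m_j$ after every reply. So at all times $\mu\le(2T_j+1)m_j+1\le4T_jm_j$. By \eqref{e:hat}, a $(j+1)$-hot vertex contributes more than $32T_j$ to $\mu$. There are therefore at most $m_j/8$ such vertices.
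\end{proof}

\begin{clm}\label{c:decline}
Maker declines at most $N/2$ rounds.
\end{clm}
\begin{proof}
Let $\Phi=\sum_v\big(c^*(v)^2+\sum_j2^{-j}c_j(v)^2\big)$. Charging two copies of total weight $\omega$ raises $\Phi$ by at most $2\omega+4$, before any resets. A reply of weight $\omega$ lowers $\Phi$ by at least $2\omega-4$, and never raises it.

The first accepted edge has weight $0$. Every later accepted edge, with the copies to which it is addressed, was an option in the preceding accepted round, and its weight has not increased since. So its weight is at most that of Maker's preceding reply. Apart from the resets, $\Phi$ therefore grows by at most $8N$ in total. An overflow of a counter $c_j$ lowers $\Phi$ by $2^{-j}T_j^2$. If $O_j$ is the number of such overflows, we obtain
$$\sum_jO_j2^{-j}T_j^2\le8N.$$
We have $2^{-j}T_j^2\ge256\sqrt N/8^j=128m_j$. By Claim \ref{c:hot}, at most $\sum_jO_jm_j\le N/16$ edges are dropped. Moreover, at most $O_0\le\sqrt N/32$ copies are retired, and each is addressed at most $4\sqrt N$ times. So at most $N/16+N/8$ rounds are declined.
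\end{proof}

The deficit of $v$ is the sum, over its two copies, of the number of charges minus the number of credits. For the light copy this difference is at most $c_0(v)$ until the copy is retired, and the copy is not charged afterwards. So it never exceeds $T_0$. For the heavy copy the difference is at most $c^*(v)$. This copy is charged only through an edge that was available when Breaker claimed it. At that moment $c^*(v)\le H(v)<\theta_J$, since by Claim \ref{c:hot} no vertex is ever $J$-hot. Hence the deficit of $v$ is at most $T_0+\theta_J+1$.
\end{proof}

\subsection{Pseudo-random graphs}
Theorem \ref{t:reply} alone is too weak on sparse boards. There we let Lemma \ref{l:potential} fail at a few vertices and rescue them in a second account. The idea of setting endangered vertices aside goes back to Beck \cite{Bec91}. For $1\le d\le n$, put
$$\Psi=\max\{n/\sqrt d,\;200d\}.$$

\begin{lem}\label{l:sparse}
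Let $G$ be a graph on at most $n$ vertices with maximum degree $O(d)$, in which every vertex set $X$ spans $O(d|X|^2/n+\sqrt d\,|X|)$ edges. Suppose that the numbers $t_v\ge0$ and $\lambda\ge0$ satisfy
$$\sum_ve^{-\lambda t_v}(\cosh\lambda)^{d_G(v)}\le\Psi.$$
Then in the ordinary game on $E(G)$, Maker can ensure that the final deficits $D_v$ satisfy $D_v\le t_v+O(\sqrt d)$ for all $v$, and $\sum_v|D_v|=O(n\sqrt d)$.
\end{lem}
\begin{proof}
The first account follows Lemma \ref{l:potential}, with the star of each vertex $v$ listed twice. The parameters $(c_A,\xi_A)$ of the two stars are
$$\Big(e^{-\lambda t_v}(\cosh\lambda)^{d_G(v)},\ \tanh\lambda\Big)\quad\text{and}\quad\Big(\tfrac{\Psi}{n}(\cosh d^{-1/2})^{d_G(v)},\ \tanh d^{-1/2}\Big).$$
The total weight stays $O(\Psi)$. Let $D'_v$ be the deficit of $v$ in this account. Since $1\pm\tanh\lambda=e^{\pm\lambda}/\cosh\lambda$, the two weights are at least $e^{\lambda(D'_v-t_v)}$ and $(\Psi/n)e^{D'_v/\sqrt d}$.

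We \emph{mark} $v$ as soon as $D'_v\ge t_v$, and in one further situation described below. When $v$ is marked, its two stars are switched off and $D'_v$ is no longer updated. All later Breaker edges at $v$ go to the second account. Thus $D'_v\le t_v+1$. The first weights show that at most $\Psi_1=O(\Psi)$ vertices are marked because $D'_v\ge t_v$, where we take $\Psi_1$ to be a positive integer. The second weights show that $\sum_v\max\{D'_v,0\}=O(n\sqrt d)$.

We claim that the second account can keep its deficits at most $O(\sqrt d)$. If $\Psi=200d$, we mark no other vertices. The second account then receives $O(d^2)$ edges, and Theorem \ref{t:reply} applies.

Suppose instead that $\Psi=n/\sqrt d$. Choose $L=O(\sqrt d)$ so that every non-empty set $X$ with $|X|\le2\Psi_1$ spans fewer than $L|X|/2$ edges. Whenever vertices are marked, we go on marking vertices that have at least $L$ marked neighbors, one at a time, for as long as possible. The vertices marked on one such occasion form a \emph{batch}. The number of marked vertices never reaches $2\Psi_1$, because the first $2\Psi_1$ of them would span at least $L\Psi_1$ edges.

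Each batch can therefore be ordered so that each of its vertices has fewer than $L$ earlier neighbors in the batch. Each also has fewer than $L$ neighbors in earlier batches. Let an edge with a marked end be \emph{owned} by its earliest marked end. When Breaker claims such an edge, Maker claims a free edge at its owner, if there is one. At any vertex, fewer than $2L$ edges are owned by other vertices. So the deficits in this account are at most $2L+1$.

In both cases $D_v\le D'_v+O(\sqrt d)$. Finally, $\sum_vD_v\ge0$ because Breaker starts. Hence $\sum_v|D_v|\le2\sum_v\max\{D_v,0\}=O(n\sqrt d)$.
\end{proof}

\section{Properties of random graphs and random graph processes}\label{s:random}
Throughout Sections \ref{s:random}--\ref{s:ham}, $K$ is an even integer with $2\le K\le n-Cn/\ln n$, and $G$ is the first graph of the process with minimum degree $K$. We fix positive constants
$$1\gg\eps\gg\gamma\gg\eps'\gg\eps''\gg1/\beta\gg\alpha\gg1/C,$$
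each sufficiently small in terms of those before it. The constants implied by $O(\cdot)$ are absolute.

\subsection{The graph at the hitting time}
Let $\nu=n-1$ and $\kappa=K-1$. For $0<p<1$ and $q=1-p$, let
$$I(j)=j\ln\frac j{\nu p}+(\nu-j)\ln\frac{\nu-j}{\nu q}.$$
From now on $p$ is the unique number in $(\kappa/\nu,1)$ for which $I(\kappa)=0.999\ln n$. Put
$$d=\nu p,\qquad\sigma=\sqrt{dq},\qquad s=\sigma\sqrt{\ln n}.$$
The number $s$ measures how far a typical degree of $G$ lies above $K$.

\begin{clm}\label{c:param}
Let $X\sim\Bin(\nu,p)$.
\begin{enumerate}
\item[(i)] We have $d-3s\le K\le d$, $0.9\ln n\le s\le1.02d$, $\nu q=(1-o(1))(n-K)$ and $q\ln n\ge C/2$. In particular $s^2\ge Cd/2$.
\item[(ii)] We have $(d-\kappa)^2\ge0.999s^2$. If $d\ge\ln^3n$, then $(d-\kappa)^2\ge1.99s^2$.
\item[(iii)] We have $\Pr[X\le K+\eps s]\le e^{-I(K+\eps s)}\le n^{-0.995}$ and $\Pr[X\le\kappa]=n^{-0.999+o(1)}$.
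\item[(iv)] If $d\ge\ln^3n$ and $\kappa\le j\le d$, then $\Pr[X=j]=O(e^{-I(j)}/\sigma)$.
\end{enumerate}
\end{clm}
\begin{proof}
Let $x=d-\kappa$. We have $I(d)=I'(d)=0$, so $I(\kappa)=\int_0^x(x-u)I''(d-u)\,du$. For $0\le u<x$,
$$\frac1{\min\{d,n-K\}}\le I''(d-u)=\frac1{d-u}+\frac1{\nu q+u}\le\frac x{(x-u)\sigma^2}.$$
This gives $0.999s^2\le x^2\le2\min\{d,n-K\}\ln n$. In particular $x=o(n-K)$, so $\nu q=n-K-x=(1-o(1))(n-K)$ and $q\ln n\ge C/2$. Since $\min\{d,\nu q\}\le2\sigma^2$, we also get $x\le3s$. Next, $d\ge x\ge0.99s$. If $q\ge0.99$, this gives $s^2=dq\ln n\ge0.98s\ln n$. If $q<0.99$, then $s^2\ge Cd/2\ge n$. This proves (i) and the first part of (ii).

Suppose that $d\ge\ln^3n$. Then $s=o(d)$ and $s=o(\nu q)$, so $I''=(1+o(1))/\sigma^2$ on $[\kappa-\sigma,d]$. This gives the second part of (ii). By Stirling's formula,
$$\Pr[X=j]=\Theta\big(e^{-I(j)}\sqrt{I''(j)}\big)\qquad\text{for }1\le j\le\nu-1,$$
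and (iv) follows.

For $0<g\le x$, the upper bound on $I''$ gives
$$I(\kappa)-I(\kappa+g)=\int_0^x\min\{g,x-u\}I''(d-u)\,du\le\frac{xg}{\sigma^2}\ln\frac{ex}g.$$
For $g=1+\eps s$ this is $O(\eps\ln(1/\eps)\ln n)$, and hence at most $0.004\ln n$. The upper bounds in (iii) now follow from Chernoff's inequality in the form $\Pr[X\le j]\le e^{-I(j)}$ for $j\le d$. For the lower bound, the single term $j=\kappa$ suffices if $d<\ln^3n$. Otherwise, sum over the integers $j\in(\kappa-\sigma,\kappa]$, for which $I(j)\le I(\kappa)+O(\sqrt{\ln n})$.
\end{proof}

Let $p'=\min\{1,20p\}$, and define
$$S=\{v:d_G(v)<K+\eps s\},\qquad U=V\setminus S.$$
We speak of the \emph{sparse case} if $d\le n^{0.15}$, and of the \emph{dense case} otherwise. In the dense case $\sigma\ge n^{0.07}$.

\begin{lem}\label{l:random}
W.h.p.\ $G^p\subseteq G\subseteq G^{p'}$, and the following hold.
\begin{enumerate}
\item[\textbf{(P1)}] $G$ has maximum degree $O(d)$. For all $X,Y\subseteq V$ with $|Y|\le|X|$, we have $e_G(X,Y)=O(p|X||Y|+\sqrt d\,|X|)$.
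\item[\textbf{(P2)}] For every $m$, the graph of the process with $m$ edges satisfies $\sum_v|d(v)-2m/n|\le4\sqrt{mn}$.
\item[\textbf{(P3)}] $|S|\le n^{0.01}$. In the sparse case, any two vertices of $S$ are at distance at least $5$ in $G$. In the dense case, every vertex except one, called $v_0$, has degree at least $K+n^{0.02}$.
\item[\textbf{(P4)}] For some $\lambda\ge0$, we have $\sum_ve^{-\lambda(d_G(v)-K-\eps s)}(\cosh\lambda)^{d_G(v)}\le\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F=\Pr[\Bin(\nu,p)\le\kappa]$. The expected number of vertices of degree at most $\kappa$ in $G^p$ is $nF\to\infty$. For $j\ge\kappa$,
\begin{equation}\label{e:shift}
\Pr[\Bin(\nu-1,p)=j]=\frac{\nu-j}{\nu q}\Pr[\Bin(\nu,p)=j]\le2\Pr[\Bin(\nu,p)=j].
\end{equation}
The covariance of the indicators of two vertices is $pq\Pr[\Bin(\nu-1,p)=\kappa]^2$. This is $o(F^2)$: in the sparse case because $p=o(1)$, and in the dense case by Claim \ref{c:param}(iii) and (iv). By Chebyshev's inequality, w.h.p.\ $\delta(G^p)<K$, and so $G^p\subseteq G$. Since $d\ge0.8\ln n$, the Chernoff bounds show that w.h.p.\ all degrees of $G^{p'}$ lie in $[K,100d]$. In particular $G\subseteq G^{p'}$.

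(P1) Fix $X,Y$ with $|Y|\le|X|=a$, and put $t=A(pa|Y|+\sqrt d\,a)$ for a large constant $A$. The probability that $e_{G^{p'}}(X,Y)\ge t$ is at most $\zeta^t$, where $\zeta=\min\{1/e,\,a\sqrt d/n\}$. Treating the cases $a\ge n/d$ and $a<n/d$ separately, we see that $\zeta^{2\sqrt d}\le a/(en)$. There are at most $(en/a)^{2a}$ choices of $X$ and $Y$. So the failure probability is at most $\sum_a(a/en)^{(A/2-2)a}=o(1)$.

(P2) For fixed $m$ and $X$, the sum of the degrees in $X$ is a sum of $m$ values from $\{0,1,2\}$, sampled without replacement. By Hoeffding's inequality \cite{Hoe}, it differs from $2m|X|/n$ by more than $2\sqrt{mn}$ with probability at most $2e^{-2n}$. Take a union bound over $m$ and $X$, and apply the result to the vertices of degree above and below the average.

(P3) Every vertex of $S$ has degree less than $K+\eps s$ in $G^p$. So Claim \ref{c:param}(iii) and Markov's inequality give $|S|\le n^{0.01}$.

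In the sparse case, fix a path of length $i\le4$ on $V$. It lies in $G^{p'}$ with probability $(p')^i$. Independently of this and of each other, its two ends have fewer than $K+\eps s$ neighbors in $G^p$ outside the path with probability at most $q^{-4}n^{-0.995}$ each. The expected number of paths for which all three events occur is $O(d^4n^{-0.99})=o(1)$.

In the dense case, let $t_v$ be the time at which the degree of $v$ reaches $K$. Given that $G^p\subseteq G$, the assertion can fail only if there are $u\ne v$ such that $t_v>p$ and the degree of $u$ in $G^{t_v}$ lies in $[K,K+n^{0.02})$. Expose the labels at $v$. The event $t_v>p$ has probability $F\le n^{-0.999}$. Apart from the pair $uv$, the degree of $u$ in $G^{t_v}$ is then distributed as $\Bin(\nu-1,t_v)$. For $j\le K+n^{0.02}$, the probability $\Pr[\Bin(\nu-1,t)=j]$ is decreasing in $t\ge p$. By \eqref{e:shift} and Claim \ref{c:param}, the failure probability is
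$$O\big(n^2\cdot n^{-0.999}\cdot n^{0.02}\cdot n^{-0.995}/\sigma\big)=o(1).$$

(P4) If $p>0.01$, take $\lambda=0$. Otherwise let $y=d-K-\eps s$ and $\lambda=y/(2d)$. Since $e^{-\lambda}\cosh\lambda=(1+e^{-2\lambda})/2\le1$, the sum can only increase if we use the degrees of $G^p$. Its expectation is then
$$ne^{\lambda(K+\eps s)}\big(1-p(1-e^{-2\lambda})/2\big)^\nu\le ne^{-\lambda y+d\lambda^2}=ne^{-y^2/4d}.$$
In the sparse case, Claim \ref{c:param}(ii) gives $y^2\ge0.9d\ln n$. The expectation is then at most $n^{0.775}$, while $\Psi\ge n^{0.925}$. In the dense case $y^2\ge1.9d\ln n$, so the expectation is at most $n^{0.525}$, while $\Psi\ge n^{2/3}$. Markov's inequality completes the proof.
\end{proof}

Put $b=1$ in the sparse case and $b=n^{0.01}$ in the dense case. By (P3), every vertex is within distance $2$ of at most $b$ vertices of $S$. Note that $b^2=o(s)$.

\subsection{Two reserves}
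We set aside two sparse graphs on $U$. The graph $R$ will provide expansion, and $R'$ will provide edges between large sets. Put
$$r=\eps''s,\qquad r'=\eps's,\qquad h=\eps r/70,\qquad\rho=r'/n<p.$$
Let $R'=G^\rho[U]$ and $G'=G[U]-R'$. Since $s\ge0.9\ln n$ and $\eps'\ll\eps$, w.h.p.\ $G^\rho$ has maximum degree at most $\eps s/10$. Every $v\in U$ has $d_G(v)\ge\max\{\eps s,d-3s\}\ge\eps d/6$. Therefore
$$d_{G'}(v)\ge d_G(v)-b-\eps s/10\ge\eps d/8.$$

If the degree bound for $G^\rho$ or the conclusion of Lemma \ref{l:random} fails, let $R$ be empty. Otherwise, put each edge of $G'$ into $R$ independently with probability $r/d$, and condition on the event that
\begin{equation}\label{e:Rdeg}
\big|d_R(v)-(r/d)\,d_{G'}(v)\big|\le s^{2/3}\qquad\text{for all }v\in U.
\end{equation}
Before the conditioning, each vertex violates \eqref{e:Rdeg} with probability $\exp(-\Omega(s^{1/3}))$. Each of these bad events shares variables with $O(d)=O(s^2)$ others. So Theorem \ref{t:LLL} applies with $x=s^{-3}$, and for every set $E$ of pairs,
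\begin{equation}\label{e:spread}
\Pr[E\subseteq R\mid\text{labels}]\le(2r/d)^{|E|}\cdot\mathbf 1[E\subseteq G^{p'}].
\end{equation}
In particular $\Pr[E\subseteq R]\le(41r/n)^{|E|}$. By \eqref{e:Rdeg}, all degrees of $R$ are at least $\eps r/8-o(s)$ and at most $O(r)\le\eps s/10$.

\begin{lem}\label{l:reserve}
W.h.p.\ the following hold.
\begin{enumerate}
\item[\textbf{(R1)}] Let $\Gamma$ be an orientation of a subgraph of $R$ in which every vertex of $U$ has out-degree at least $h$. Then $|N^+(X)|\ge\gamma\min\{r|X|,n\}$ for every $X\subseteq U$.
\item[\textbf{(R2)}] If $X,Y\subseteq U$ are disjoint and $|X||Y|\ge200n^2/r'$, then $e_{R'}(X,Y)\ge100n$.
\end{enumerate}
\end{lem}
\begin{proof}
For (R1) it suffices to consider sets of size $a\le\lceil n/r\rceil$. If such a set $X$ violates (R1), then $e_R(X,Y)\ge ha$ for some set $Y$ of size $y=\lfloor\gamma ra\rfloor$. Here $a\le y\le2\gamma n$. For fixed $X$ and $Y$ this has probability at most
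$$\Big(\frac{e\,ay}{ha}\cdot\frac{41r}n\Big)^{ha}\le\Big(\frac{8000y}{\eps n}\Big)^{ha}.$$
There are at most $(en/y)^{2y}\le(en/y)^{ha/4}$ choices of $X$ and $Y$. Since $\gamma\ll\eps$, the failure probability is at most $\sum_a2^{-ha}=o(1)$.

For (R2), the expectation of $e_{G^\rho}(X,Y)$ is at least $200n$. The failure probability is therefore at most $3^ne^{-25n}$.
\end{proof}

\section{Hitting time of the $k$-vertex connectivity game}\label{s:conn}
We now assume that all the events of Section \ref{s:random} hold. One strategy will serve for all three games. The family $\mF$ below is needed only in Section \ref{s:ham}.

\begin{lem}\label{l:maker}
Let $\mF$ be a family of at most $\exp(\gamma^3nr'/100)$ subsets of $E(R')$, each of size at least $\gamma^3nr'/4$. Playing on $G$, Maker can build a graph $M$ with the following properties.
\begin{enumerate}
\item[\textbf{(M1)}] $\delta(M)\ge K/2$. In the dense case, every $v\in S\setminus\{v_0\}$ has at least $K/2+n^{0.02}/3$ neighbors in $U$.
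\item[\textbf{(M2)}] $M$ has a subgraph $M_0$ with vertex set $U$, edge-disjoint from $R\cup R'$, such that $\delta(M_0)\ge K/2+\eps s/4$ and $\sum_{v\in U}|d_{M_0}(v)-\bar d|\le\alpha^4ns$ for some number $\bar d$.
\item[\textbf{(M3)}] $M\cap R$ has an orientation in which every vertex of $U$ has out-degree at least $2h$.
\item[\textbf{(M4)}] $M$ has an edge between any disjoint $X,Y\subseteq U$ with $|X||Y|\ge200n^2/r'$. It also contains at least a quarter of every member of $\mF$.
\end{enumerate}
\end{lem}
\begin{proof}
Maker plays on four disjoint boards.

\emph{The edges meeting $S$.} In the sparse case the stars of the vertices of $S$ are disjoint, and he uses pairing on each. In the dense case he uses pairing on the star of $v_0$ and, for every other $v\in S$, on the edges from $v$ to $U$. By (P3), this gives (M1) for the vertices of $S$. For the vertices of $U$, (M1) will follow from (M2).

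\emph{The graph $G_0=G'-R$.} He follows Lemma \ref{l:sparse} with $t_v=d_G(v)-K-\eps s$. Its hypotheses hold by (P1) and (P4). Let $M_0$ be the resulting graph. We have $d_{G_0}(v)\ge d_G(v)-\eps s/4$, and the error $O(\sqrt d)$ is at most $\eps s/4$ because $s^2\ge Cd/2$. Hence
$$2d_{M_0}(v)=d_{G_0}(v)-D_v\ge K+\eps s/2.$$
By \eqref{e:Rdeg}, $d_{G_0}(v)$ differs from $(1-r/d)(d_G(v)-d_{G^\rho}(v))$ by at most $b+s^{2/3}=o(s)$. Apply (P2) to $G$ and to $G^\rho$, and use $\sum_v|D_v|=O(n\sqrt d)$. For a suitable $\bar d$ this gives
$$\sum_{v\in U}|d_{M_0}(v)-\bar d|=O(n\sqrt d)+o(ns)\le\alpha^4ns.$$

\emph{The graph $R$.} He orients $R$ so that the in-degree and out-degree of each vertex differ by at most $1$, and uses pairing on the out-arcs of each vertex. He obtains at least $d_R(v)/4-1\ge2h$ out-arcs at every $v\in U$.

\emph{The graph $R'$.} He follows Lemma \ref{l:potential} with all $\xi_A=1/2$. The sets are the members of $\mF$, with $c_A=1/|\mF|$, and the edge sets in (R2), with $c_A=3^{-n}$. The total weight stays at most $4$. A set $A$ of which he gets less than a quarter would end with weight at least $c_A(27/16)^{|A|/4}\ge c_Ae^{|A|/8}>4$. This proves (M4).
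\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}]
Let $K=2k$. By \eqref{e:trivial} it suffices to show that the graph $M$ of Lemma \ref{l:maker}, with $\mF=\emptyset$, is $k$-vertex-connected. Suppose not. Then $V$ has a partition into sets $X,Y,T$ with $1\le|X|\le|Y|$ and $|T|<k$, such that $M$ has no edge between $X$ and $Y$. Since $k\le n/2$, we have $|Y\cap U|\ge n/4-|S|\ge n/5$.

Suppose first that $X\subseteq S$. By (M1) and (P3), either some vertex of $X$ has $k$ neighbors in $U$, or $X=\{v_0\}$. In both cases $T$ contains $k$ neighbors of a vertex of $X$, which is impossible.

So $X'=X\cap U$ is non-empty. By (M2) we have $|X'|\ge\eps s/4$, and by (M4) we have $|X'|<1000n/r'$. Together these give $s^2\le4000n/(\eps\eps')$. Let $\mu=\gamma\min\{r|X'|,n\}$. Since $r$ and $r'$ tend to infinity, $|X'|\le\mu/4$. Both $r|X'|$ and $n$ are at least $\eps\eps''s^2/4000$, and $k\le d\le2s^2/C$. So $k\le\mu/4$ as well. But by (M3) and (R1), the set $X'$ has at least $\mu$ out-neighbors, and all of them lie in $X'\cup T$. This is a contradiction.
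\end{proof}

\section{Hitting time of the Hamiltonicity and perfect matching games}\label{s:ham}
Let $\ell=\lfloor K/4\rfloor$, and assume that $\ell\ge1$. We first find $\ell$ linear forests in Maker's graph such that each vertex is an endpoint in few of them. We then turn them into Hamilton cycles one after another, spreading the use of $R$ evenly over the vertices.

\subsection{Rotations and boosters}
Let $x$ be an endpoint of a linear forest $Q$, and let $xw\notin Q$. A \emph{rotation along the arc} $x\to w$ adds $xw$ and deletes an edge $ww'$ of $Q$, in such a way that the result is a linear forest. We call $w$ the \emph{pivot} and $w'$ the \emph{new endpoint}. A rotation does not change the number of paths. Put $L=\lceil2\ln n/\ln r\rceil$. Let $L_m=1$ if $m\ge2n/r$, and $L_m=L$ otherwise.

\begin{defn}
Let $Q$ be a linear forest on $V$ with $m$ paths, let $\Gamma$ be a digraph, and let $W\subseteq V$. Consider the forests $Q'$ that can be obtained from $Q$ by at most $2L_m$ rotations along arcs of $\Gamma$, with all new endpoints outside $W$. A pair $uv$ is a \emph{booster} for $(Q,\Gamma,W)$ if, for one of these forests, $Q'+uv$ is a linear forest with $m-1$ paths or a Hamilton cycle.

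The triple is \emph{admissible} if the following hold:
\begin{itemize}
\item $Q\subseteq G$, and $Q$ has no endpoint in $S$;
\item $\Gamma$ is an orientation of a subgraph of $R-Q$, every vertex of $U$ has out-degree at least $h$, and no arc enters $N_Q(S)$;
\item $|W|\le\gamma\min\{rm,n\}/24$.
\end{itemize}
\end{defn}

For an admissible triple, rotations along $\Gamma$ never change an edge that meets $S$. So no vertex of $S$ becomes an endpoint, and all boosters lie inside $U$.

\begin{lem}\label{l:rotate}
Every admissible triple has at least $\gamma^3n^2$ boosters.
\end{lem}
\begin{proof}
Fix an endpoint $z$ of $Q$. Call a vertex $u$ \emph{reachable} if at most $L_m$ rotations along $\Gamma$, with new endpoints outside $W$, lead to a forest of the following kind. If $m\ge2$, then $u$ and $z$ are ends of different paths. If $m=1$, they are the two ends of the path. We claim that at least $\gamma n/60$ vertices are reachable.

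We construct sets $E_0\subseteq E_1\subseteq\dots\subseteq U$. Every $x\in E_t$ comes with a forest $Q_x$ of the required kind, obtained by at most $t$ rotations whose old and new endpoints all lie in $E_t$. If $m\ge2$, let $E_0$ contain one end of each path that avoids $z$. If $m=1$, let it consist of the end other than $z$. Then $|E_0|\ge m/2$.

Given $E_t$, let $B$ be the union of $W$, $E_t$ and the set of endpoints of $Q$. Then $|B|\le|W|+5|E_t|$. Consider an arc $x\to w$ of $\Gamma$ with $x\in E_t$ and $w\notin B\cup N_Q(B)$. The vertex $w$ has the same two neighbors in $Q_x$ as in $Q$. Indeed, in the first rotation to change an edge at $w$, this vertex would have to be the pivot, and the new endpoint would be a $Q$-neighbor of $w$ in $E_t$. In particular $xw\notin Q_x$.

Add $xw$ to $Q_x$, and delete an edge $ww'$ as follows. If $w$ is on the path of $x$, delete the edge that leads towards $x$. Otherwise, if $w$ is on the path of $z$, delete the edge that leads away from $z$. In the remaining case delete either edge. The result is a forest of the required kind for $w'$, and $w'\notin B$. Let $E_{t+1}$ consist of $E_t$ and all these vertices $w'$. Each of them arises from at most two pivots.

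Put $\mu=\gamma\min\{r|E_t|,n\}$, so that $3|W|\le\mu/4$. If $|E_t|<\gamma n/60$, then also $15|E_t|\le\mu/4$. In that case (R1) gives
$$|E_{t+1}|\ge\tfrac12\big(\mu-3|W|-15|E_t|\big)\ge\mu/4\ge\min\{\sqrt r\,|E_t|,\ \gamma n/4\}.$$
So the size $\gamma n/60$ is reached within $L$ steps, and within one step if $m\ge2n/r$. This proves the claim.

For each reachable $v$, apply the same argument to the forest $Q_v$, with $v$ in the role of $z$. This is possible because the argument did not use that $\Gamma$ avoids the edges of $Q$. We obtain at least $\gamma n/60$ vertices $u$ for which $uv$ is a booster. Hence there are at least $(\gamma n/60)^2/2\ge\gamma^3n^2$ boosters.
\end{proof}

\begin{lem}\label{l:boosters}
W.h.p.\ there are at most $\exp(\gamma^3nr'/100)$ admissible triples, and each has at least $\gamma^3nr'/4$ boosters in $R'$.
\end{lem}
\begin{proof}
There are $O(d)^{2n}$ choices for $Q$, at most $3^{e(R)}=e^{O(nr)}$ choices for $\Gamma$, and at most $2^n$ choices for $W$. Since $\ln d=o(s)$ and $\eps''\ll\eps'\ll\gamma$, the first assertion follows.

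For the second, fix any triple on $V$ with at least $\gamma^3n^2$ boosters, in which $\Gamma$ is an oriented graph with at most $ns$ arcs that is edge-disjoint from $Q$. At least $\gamma^3n^2/2$ of the boosters lie outside $Q\cup\Gamma$. The probability that $G^\rho$ contains fewer than $\gamma^3nr'/4$ of these is at most $\exp(-\gamma^3nr'/16)$. This event is independent of the labels of $Q\cup\Gamma$. By \eqref{e:spread}, the probability that it occurs together with $Q\subseteq G^{p'}$ and $\Gamma\subseteq R$ is at most
$$(p')^{e(Q)}\,(41r/n)^{e(\Gamma)}\exp(-\gamma^3nr'/16).$$
The first factor sums over all $Q$ to $e^{O(n\ln d)}$, since $e(Q)<n$. The second sums over all $\Gamma$ to at most $(1+82r/n)^{n^2/2}\le e^{41nr}$. There are $2^n$ sets $W$, so the total is $o(1)$. By Lemma \ref{l:rotate}, w.h.p.\ every admissible triple is among those considered. Its boosters lie inside $U$, so those in $G^\rho$ belong to $R'$.
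\end{proof}

Let $\mF$ consist of the sets of boosters in $R'$ of all admissible triples. Let $M$ be the graph that Maker builds by Lemma \ref{l:maker} with this family. For the matching game we need slightly more than a packing in $M$. So let $M'$ be any graph obtained from $M$ by deleting a matching, possibly empty, such that $\delta(M')\ge2\ell$.

\subsection{Linear forests}
For linear forests $F_1,\dots,F_\ell$, the \emph{shortfall} of a vertex $v$ is $\sum_i(2-d_{F_i}(v))$.

\begin{lem}\label{l:forests}
The graph $M'-R-R'$ contains edge-disjoint linear forests $F_1,\dots,F_\ell$ such that every vertex of $S$ has shortfall $0$, and every vertex of $U$ has shortfall at most $2\alpha s$.
\end{lem}
\begin{proof}
Let $a=\lceil\alpha s\rceil$ and $M_1=M_0\cap M'$. We first show that $M_1$ has a spanning subgraph with all degrees in $[2\ell-a,2\ell]$. If $2\ell\le a$, the empty graph will do. Otherwise $2\ell\ge\max\{\alpha s,(d-3s)/2-1\}\ge\alpha d/7$, and we check the condition of Theorem \ref{t:factor}. With degrees and edges counted in $M_1$, it reads
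\begin{equation}\label{e:lovasz}
\sum_{v\in X}d(v)-e(X,Y)\ge2\ell(|X|-|Y|)-a|X|.
\end{equation}
This is clear if $|Y|\ge|X|$. If $|Y|<|X|\le\alpha^2n$, then (P1) gives
$$e(X,Y)=O(\alpha^2d|Y|+\sqrt d\,|X|)\le2\ell|Y|+a|X|,$$
and \eqref{e:lovasz} follows from $\delta(M_1)\ge2\ell$. Finally, let $|X|>\max\{|Y|,\alpha^2n\}$. We may assume that $\bar d\ge2\ell$ in (M2), because all degrees of $M_0$ are at least $2\ell$. The left side of \eqref{e:lovasz} is then at least
$$\sum_{v\in X}d(v)-\sum_{v\in Y}d(v)\ge\bar d(|X|-|Y|)-\alpha^4ns-n\ge2\ell(|X|-|Y|)-a|X|.$$

To this subgraph add $2\ell$ edges of $M'$ at each $v\in S$. Choose them to go to $U$, except possibly at $v_0$. The resulting graph has maximum degree at most $2\ell+b$. By Theorem \ref{t:la}, it can be split into at most $\ell+a'/2$ linear forests, where $a'=O(n^{0.01})$ in the dense case. In the sparse case we may take $a'$ to be both $o(d)$ and $O(\ln n)$, so that $a'=o(\sqrt{d\ln n})=o(s)$. Keep $\ell$ of the forests, adding empty ones if necessary. The shortfall is now at most $a'$ on $S$, and at most $a+a'$ on $U$.

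It remains to remove the shortfall on $S$. Suppose that $v\in S$ has degree less than $2$ in $F_i$. Since $\delta(M')\ge2\ell$, some edge $vw$ of $M'$ lies in none of the forests. A \emph{repair} deletes the edges of $F_i$ at $w$ and adds $vw$. It keeps $F_i$ a linear forest and lowers the shortfall of $v$ by $1$. It raises by at most $1$ the shortfalls of at most three other vertices, namely $w$ and its former neighbors.

In the sparse case these three vertices are within distance $2$ of $v$, so they lie in $U$. Each vertex of $U$ is affected by the repairs at only one vertex of $S$, so its shortfall grows by at most $a'$.

In the dense case we first make all the repairs at $v_0$. At any other $v\in S$, (M1) provides more than $2|S|$ unused edges to $U$. So we can choose $w\in U\setminus N_{F_i}(S)$, and the repair creates no new shortfall on $S$. In total there are at most $(|S|+4)a'=o(s)$ repairs.

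In both cases the final shortfall on $U$ is at most $a+o(s)\le2\alpha s$.
\end{proof}

\subsection{Completing the cycles}
\begin{prop}\label{p:pack}
The graph $M'$ contains $\ell$ edge-disjoint Hamilton cycles.
\end{prop}
\begin{proof}
Take the forests of Lemma \ref{l:forests}, and let $m_i$ be the number of paths of $F_i$. The sum of all shortfalls is $2\sum_im_i$, so $\sum_im_i\le\alpha sn$. Orient $M\cap R$ as in (M3). We turn $F_1,F_2,\dots$ into Hamilton cycles in this order, adding only edges of $M'\cap(R\cup R')$.

For $x\in U$, let $f(x)$ be the number of forests processed so far during whose processing $x$ occurred as a new endpoint. We will maintain
\begin{equation}\label{e:inv}
f(x)\le h/8\qquad\text{for all }x\in U.
\end{equation}
An out-arc of $x$ can enter the $i$th cycle only if $x$ is an endpoint of $F_i$, or occurs as a new endpoint while $F_i$ is processed. So the completed cycles use at most $2(2\alpha s+f(x))\le h/2$ out-arcs of $x$.

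Suppose that we are about to process $F_i$. Give each $x\in U$ the weight $\beta^{f(x)}$. Let $y_1\ge y_2\ge\dots$ be these weights in order, and let $Y$ be their sum. They stay fixed until the $i$th cycle is complete.

Let $Q$ be the current forest, with $m$ paths, where $m$ runs from $m_i$ down to $1$. Let $W$ consist of the $\lfloor\gamma\min\{rm,n\}/24\rfloor$ heaviest vertices. Let $\Gamma$ consist of the arcs of $M'\cap R$ that lie neither in a completed cycle nor in $Q$, and that do not enter $N_Q(S)$. A vertex has at most $2b$ neighbors in $N_Q(S)$. So all out-degrees of $\Gamma$ on $U$ are at least $2h-1-h/2-2-2b\ge h$, and $(Q,\Gamma,W)$ is admissible.

By (M4), the graph $M\cap R'$ contains at least $\gamma^3nr'/16>\alpha sn+n$ boosters for this triple. At most $\sum_jm_j\le\alpha sn$ edges of $R'$ are used in the whole procedure, and at most $n$ edges are missing from $M'$. So some booster lies in $M'$ and in no completed cycle. We perform the corresponding rotations and add this booster. After $m_i$ such steps we have a Hamilton cycle.

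It remains to verify \eqref{e:inv}. The step with $m$ paths creates at most $2L_m$ new endpoints, all outside $W$. Put $g=\lfloor\gamma r/48\rfloor$. If $m<2n/r$, then $|W|\ge mg$, so each new endpoint has weight at most $y_{mg+1}$. Moreover $\sum_{m\ge1}y_{mg+1}\le Y/g$. If $m\ge2n/r$, then $L_m=1$ and each new endpoint has weight at most $24Y/(\gamma n)$. Therefore processing $F_i$ multiplies $Y$ by at most
$$1+\beta\Big(\frac{2L}g+\frac{48m_i}{\gamma n}\Big).$$
Initially $Y\le n$. Using $\ell\le d$ and $d\ln n=s^2/q$, we find that at every stage
$$\ln Y\le\ln n+\beta\Big(\frac{2\ell L}g+\frac{48\alpha s}\gamma\Big)\le\ln n+O\Big(\frac{\beta s}{\gamma\eps''q\ln r}+\frac{\beta\alpha s}\gamma\Big).$$
Here $q\ln r\ge C/5$. For $q\ge1/2$ this holds because $r\to\infty$. For $q<1/2$ it holds because $r\ge n^{0.45}$ and $q\ln n\ge C/2$. By the choice of the constants, $\ln Y\le\ln n+s\le3s$. Hence $f(x)\le3s/\ln\beta\le h/8$, as required.
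\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ham}]
Take $K=4k$, so that $\ell=k$. Apply Proposition \ref{p:pack} with $M'=M$, and use \eqref{e:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pm}]
The case $k=1$ is Theorem 2 of \cite{BFHK}. Let $k\ge2$ and $K=2k$, so that $\ell=\lfloor k/2\rfloor\ge1$. By Proposition \ref{p:pack}, $M$ contains $\ell$ edge-disjoint Hamilton cycles. Each splits into two perfect matchings, which settles the case of even $k$. If $k$ is odd, delete one of these perfect matchings from $M$. The remaining graph $M'$ has minimum degree at least $k-1=2\ell$, so Proposition \ref{p:pack} gives $k-1$ further edge-disjoint perfect matchings. Together with \eqref{e:trivial}, this proves the theorem.
\end{proof}

\section{Optimality of the range}\label{s:sharp}
For $K_n$ the following lemma is due to Beck \cite{Bec94}, up to the constant. We include a proof because we need it for graphs that are not quite complete.

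\begin{lem}\label{l:beck}
Let $n$ be large. On any $n$-vertex graph with minimum degree at least $0.9n$, Breaker can ensure that some vertex has final deficit at least $\sqrt n/100$.
\end{lem}
\begin{proof}
If some vertex has deficit at least $\sqrt n/100$ at the end of a round, Breaker keeps this lead by claiming edges at that vertex. Suppose that this does not happen in the first $\lfloor n^2/10\rfloor$ rounds. Let $D_v$ be the current deficit of $v$, and put $\lambda=n^{-1/2}$ and $w_v=e^{\lambda D_v}<e^{0.01}$. Breaker always claims a free edge $uv$ with $w_u+w_v$ largest.

At the start of a round $\sum_vD_v=0$, so at most $n/11$ vertices have $D_v\le-\sqrt n/10$. The other vertices span at least $0.36n^2$ edges, and one of these is free. Hence $w_u,w_v\ge2e^{-0.1}-e^{0.01}>1/2$.

Maker's answer $xy$ satisfies $w_x+w_y\le w_u+w_v$, where the weights are those at the start of the round. If the two edges are disjoint, the round increases $\sum_vw_v$ by at least $(e^\lambda+e^{-\lambda}-2)(w_u+w_v)$. If, say, $x=u$, then $w_y\le w_v$, and the increase is at least $(e^\lambda+e^{-\lambda}-2)w_v$. In both cases it is at least $1/(2n)$. After $\lfloor n^2/10\rfloor$ rounds we therefore have $\sum_vw_v\ge1.04n>e^{0.01}n$, a contradiction.
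\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $c=10^{-6}$, $y=\sqrt n/400$ and $D=n-1-K\le cn/\ln n$. We claim that w.h.p.\ the maximum degree at time $\tau(\tG;\delta_K)$ is at most $K+2y$. This is trivial if $D<2y$. Otherwise define $t$ by $(n-1)(1-t)=D-y$. The number of non-neighbors of a given vertex in $G^t$ differs from $D-y$ by more than $y$ with probability at most $2\exp(-y^2/3D)\le2n^{-2}$. So w.h.p.\ all degrees of $G^t$ lie in $[K,K+2y]$, and the claim follows.

By Lemma \ref{l:beck}, Breaker can now hold Maker to at most $(K+2y-\sqrt n/100)/2<K/2$ edges at some vertex.
\end{proof}

\section{Remarks on possible generalizations}\label{s:remarks}
Our theorems locate the transition at $n-K=\Theta(n/\ln n)$, but they do not decide what happens between the constants $c$ and $C$. This appears to depend on the constant in the term $\Theta(\sqrt n)$ of Theorem \ref{t:degree}, which we do not know.

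For $d$-regular graphs, Theorem \ref{t:degree} improves the error term $O(\sqrt{d\ln n})$ of \cite{AKSS} when $d\gg n/\ln^2n$. It does not settle Beck's question \cite[Open Problem 16.1]{Bec08} of whether $d/2-o(d)$ can be achieved on every $d$-regular graph. The best general bound we know of is $d/3-o(d)$, due to Chen, Chen and Yang \cite{CCY}.

Finally, the protection of the vertices of smallest degree relies on pairing, so our proofs do not extend to the biased games of \cite{FGKN}.

\begin{thebibliography}{99}
\bibitem{Alo} N.~Alon. The linear arboricity of graphs. \emph{Israel J. Math.}, 62:311--325, 1988.

\bibitem{AKSS} N.~Alon, M.~Krivelevich, J.~Spencer, and T.~Szab\'o. Discrepancy games. \emph{Electron. J. Combin.}, 12:R51, 2005.

\bibitem{Bec91} J.~Beck. An algorithmic approach to the Lov\'asz local lemma I. \emph{Random Structures Algorithms}, 2:343--365, 1991.

\bibitem{Bec94} J.~Beck. Deterministic graph games and a probabilistic intuition. \emph{Combin. Probab. Comput.}, 3:13--26, 1994.

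\bibitem{Bec08} J.~Beck. \emph{Combinatorial Games: Tic-Tac-Toe Theory}. Cambridge University Press, 2008.

\bibitem{BFHK} S.~Ben-Shimon, A.~Ferber, D.~Hefetz, and M.~Krivelevich. Hitting time results for Maker-Breaker games. \emph{Random Structures Algorithms}, 41:23--46, 2012. arXiv:1008.1865.

\bibitem{BT} B.~Bollob\'as and A.~Thomason. Random graphs of small order. \emph{Ann. Discrete Math.}, 28:47--97, 1985.

\bibitem{CCY} K.~Chen, X.~Chen, and H.~Yang. A one-third bound for the Maker--Breaker degree game. arXiv:2608.20644, 2026.

\bibitem{CDGHMM} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel, and A.~M\"uyesser. New bounds for linear arboricity and related problems. arXiv:2507.20500, 2025.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H os. Biased positional games. \emph{Ann. Discrete Math.}, 2:221--229, 1978.

\bibitem{DGMS} N.~Dragani\'c, S.~Glock, D.~Munh\'a Correia, and B.~Sudakov. Optimal Hamilton covers and linear arboricity for random graphs. \emph{Proc. Amer. Math. Soc.}, 153, 2025.

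\bibitem{ES} P.~Erd\H os and J.~Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A}, 14:298--301, 1973.

\bibitem{FGKN} A.~Ferber, R.~Glebov, M.~Krivelevich, and A.~Naor. Biased games on random boards. \emph{Random Structures Algorithms}, 46:651--676, 2015.

\bibitem{HSS} B.~Haeupler, B.~Saha, and A.~Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM}, 58(6):Article 28, 2011.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KKO} F.~Knox, D.~K\"uhn, and D.~Osthus. Edge-disjoint Hamilton cycles in random graphs. \emph{Random Structures Algorithms}, 46:397--445, 2015.

\bibitem{KS} M.~Krivelevich and W.~Samotij. Optimal packings of Hamilton cycles in sparse random graphs. \emph{SIAM J. Discrete Math.}, 26:964--982, 2012.

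\bibitem{KO} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular expanders: applications. \emph{J. Combin. Theory Ser. B}, 104:1--27, 2014.

\bibitem{Lov} L.~Lov\'asz. Subgraphs with prescribed valencies. \emph{J. Combin. Theory}, 8:391--416, 1970.

\bibitem{Pos} L.~P\'osa. Hamiltonian circuits in random graphs. \emph{Discrete Math.}, 14:359--364, 1976.

\bibitem{SS} M.~Stojakovi\'c and T.~Szab\'o. Positional games on random graphs. \emph{Random Structures Algorithms}, 26:204--223, 2005.

\bibitem{Sze} L.~A. Sz\'ekely. On two concepts of discrepancy in a class of combinatorial games. In \emph{Finite and Infinite Sets}, Colloq. Math. Soc. J\'anos Bolyai 37, pages 679--683. North-Holland, 1984.
\end{thebibliography}

\end{document}
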